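# Long Ramsey principles over RCA₀\*: transfer to cuts, a decidable dichotomy, and the strength of grouping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori-Carones, Kołodziejczyk and Kowalik proved that normal Ramsey-type principles are equivalent to their relativizations to proper $\Sigma^0_1$-cuts. They also showed that each of several long principles either implies $\Sigma^0_1$-induction or is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$. We prove a transfer theorem for all long principles definable in monadic second-order logic, in every arity, and identify the exact hypothesis it needs. We prove the dichotomy for this whole class and show that it is decidable which case holds. We also answer their questions on the growing grouping principle and the long cohesive Ramsey theorem.

## 1. Introduction

A set is *long* if it has finite subsets of every size. Over $\mathsf{RCA}_0^*$ this is stronger than being unbounded. A Ramsey-type principle $\mathsf P$ therefore has a *normal* version, asking for an unbounded solution, and a *long* version $\ell\text{-}\mathsf P$.

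### Previously known results

A *pSO sentence* says, for a fixed second-order sentence $\delta$: for all relations $\bar R$ and every unbounded $D$, there is an unbounded $J\subseteq D$ with $(J,<,\bar R)\models\delta$. The source paper [FKK] proves the following.

* **Transfer for normal principles.** If $I$ is a proper $\Sigma^0_1$-cut in $(M,\mathcal X)\models\mathsf{RCA}_0^*$, then $(M,\mathcal X)$ and $(I,\mathrm{Cod}(M/I))$ satisfy the same pSO sentences. The case of $\mathsf{RT}^n_k$ is from [KKY].
* **A dichotomy for six long principles.** The principles $\ell\text{-}\mathsf{RT}^2_2$ (Yokoyama [Y]), $\ell\text{-}\mathsf{CAC}$ and $\ell\text{-}\mathsf{ADS}^{\rm set}$ imply $\mathrm I\Sigma^0_1$. The principles $\ell\text{-}\mathsf{ADS}^{\rm seq}$, $\ell\text{-}\mathsf{CRT}^2_2$ and $\ell\text{-}\mathsf{EM}$ are $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$.

The conservation proofs use the growing grouping principle $\mathsf{GGP}$, which follows from $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$. Section 4 of [FKK] asks:

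**Q1.** Does $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$ prove $\mathsf{GGP}$? Is $\mathsf{GGP}$ equivalent to $\mathsf{WKL}$ over this theory?

**Q2.** Is $\ell\text{-}\mathsf{CRT}^2_2$ equivalent to $\mathsf{CRT}^2_2$ over $\mathsf{RCA}_0^*$? Does it follow from $\mathsf{RT}^2_2$?

I recall the following later work.

* Fiori-Carones, Kołodziejczyk, Wong and Yokoyama proved that countable models of $\mathsf{WKL}_0^*$ sharing their first-order part and a witness to $\neg\mathrm I\Sigma^0_1$ are isomorphic.
* Mengzhou Sun proved that $\mathsf{COH}$, even for finite sequences of sets, implies $\mathrm I\Sigma^0_1$.
* Kowalik proved a non-speedup theorem for $\mathsf{CAC}$.
* Kołodziejczyk and Sun proved that $\mathsf{CRT}^2_2$ implies exponential closure of the cut $\mathrm I^0_1$, so it does not follow from $\mathsf{CAC}$.

None of these results is used below. To my knowledge, Q1 and Q2 have remained open, and no general transfer theorem or dichotomy for long principles is known. This account is from memory, without a literature search.

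### New results

Let $\tau$ be a finite relational signature. Let $\gamma$ be a *monadic* sentence, meaning a monadic second-order sentence in $\tau\cup\{<\}$. Its *arity* is the largest arity in $\tau$. Define

$$\mathsf L(\gamma):\quad\text{for all relations }\bar R\text{ on }\mathbb N\text{ there is a long }H\text{ with }(H,<,\bar R)\models\gamma .$$

First-order $\gamma$ already give the long versions of $\mathsf{RT}^n_k$, $\mathsf{SRT}^2_2$, $\mathsf{CRT}^2_2$, $\mathsf{CAC}$, $\mathsf{ADS}^{\rm set}$ and $\mathsf{EM}$. For $\mathsf{CAC}$, for example, take "if $R$ is a partial order, then it is a chain or an antichain".

A *block sequence* is a family $(H_j)_{j\in J}$ of nonempty finite sets such that $J$ and $\bigcup_j H_j$ are unbounded and $\max H_j<\min H_{j'}$ for $j<j'$. It is:

* *growing* if the sizes $|H_j|$ are nondecreasing and unbounded;
* *indiscernible* for $R$ if $R(\bar x)\leftrightarrow R(\bar y)$ whenever $\bar x,\bar y$ have the same order type and, for each $i$, the entries $x_i,y_i$ lie in the same block.

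Up to reindexing, $\mathsf{GGP}$ says that every $c:[\mathbb N]^2\to2$ has a growing block sequence with $c$ constant on each $H_j\times H_{j'}$, $j<j'$. Let $\mathsf{GGP}^n$ be the scheme saying that any standard finite list of relations of arity at most $n$ has a growing indiscernible block sequence.

**Theorem A (transfer).** *From a monadic $\gamma$ one can compute a pSO sentence $\gamma^*$ with the following properties. Let $I$ be a proper $\Sigma^0_1$-cut in $(M,\mathcal X)\models\mathsf{RCA}_0^*$, and let $n\ge2$.*

1. *If $(M,\mathcal X)\models\mathsf L(\gamma)$, then $(I,\mathrm{Cod}(M/I))\models\gamma^*$.*
2. *The equivalence*
$$(M,\mathcal X)\models\mathsf L(\gamma)\iff(I,\mathrm{Cod}(M/I))\models\gamma^*$$
*holds for all $\gamma$ of arity at most $n$ if and only if $(M,\mathcal X)\models\mathsf{GGP}^n$.*
3. *In $(M,\mathcal X)$, $\mathsf{GGP}^2$ is equivalent to $\mathsf{GGP}$, and $\mathsf{WKL}$ implies $\mathsf{GGP}^n$.*

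**Theorem B (dichotomy).** *Let $\gamma$ be monadic of arity at most $n$, where $n\geq2$. Exactly one of the following holds, and an algorithm decides which.*

1. *$\mathsf{WKL}_0^*+\mathsf{RT}^n_2\vdash\mathsf L(\gamma)$. In this case $\mathsf L(\gamma)$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$.*
2. *$\mathsf{RCA}_0^*+\mathsf L(\gamma)\vdash\mathrm I\Sigma^0_1$. This case includes the refutable principles.*

Write $\Delta(Z)$ for the family of *$Z$-computable* sets, those $\Delta_1(Z)$-definable with number parameters. Weak weak König's lemma, $\mathsf{WWKL}$, is $\mathsf{WKL}$ restricted to trees of positive measure.

**Theorem C (strength of grouping).** *Let $(M,\Delta(Z_0))$ be any countable model of $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$.*

1. *Both $\mathsf{GGP}$ and $\ell\text{-}\mathsf{CRT}^2_2$ fail in it.*
2. *There is $\mathcal X\supseteq\Delta(Z_0)$ such that $(M,\mathcal X)$ satisfies $\mathsf{RCA}_0^*$, every $\mathsf{GGP}^n$, and $\neg\mathsf{WWKL}$.*

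**Corollary D.** *All four parts of Q1 and Q2 have negative answers. Even $\mathsf{RCA}_0^*+\{\mathsf{RT}^n_2:n\in\omega\}$ does not prove $\ell\text{-}\mathsf{CRT}^2_2$. Moreover, every $\mathsf L(\gamma)$ that implies $\mathsf{WWKL}$ over $\mathsf{RCA}_0^*$ also implies $\mathrm I\Sigma^0_1$.*

Section 8 shows that Theorems A and B fail for unrestricted second-order $\gamma$.

## 2. Preliminaries

In a model $(M,\mathcal X)\models\mathsf{RCA}_0^*$, sets, functions and families are members of $\mathcal X$, and "finite" means coded in $M$. Formulas, signatures and arities are standard. Choices among finite objects are made by least code.

We freely use $\mathrm B\Sigma^0_1$, $\Delta^0_1$-induction, recursion with elementary bounds, and the finite Ramsey theorem for a fixed standard exponent, which has elementary bounds. We also use Kleene's normal form: every $Z$-computable function is $\Phi^Z_e$ for some $e\in M$. The approximation $\Phi_e^Z(x)[s]$ is elementary in $e,x,s$ and $Z\cap[0,s)$, and it keeps its value once defined.

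We quote five results.

* **(F1)** $\mathrm I\Sigma^0_1$ fails if and only if some unbounded set is not long. Every long set has an increasing enumeration by $M$. If $Z\in\mathcal X$, then $(M,\Delta(Z))\models\mathsf{RCA}_0^*$. See [FKK, §2].
* **(F2)** The transfer theorem for pSO sentences stated above. It applies to $\mathsf{RT}^n_2$, which is equivalent to its version for colourings of arbitrary unbounded sets [FKK, §3].
* **(F3)** For each $n$, $\mathsf{WKL}_0^*+\mathsf{RT}^n_2$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$, and hence does not prove $\mathrm I\Sigma^0_1$. See [KKY] and the proof of the conservation corollary in [FKK, §4].
* **(F4)** Every countable model of $\mathsf{RCA}_0^*$ extends to a model of $\mathsf{WKL}_0^*$ with the same first-order part [SS].
* **(F5)** The monadic theory of $(\omega,<)$ is decidable [B].

Call an unbounded set $A$ that is not long a *scale*. Put $r_A(x)=|A\cap[0,x]|$. There is a *bound* $b$ with $r_A(x)<b$ for all $x$. The nonempty level sets of $r_A$ are finite intervals, called *$A$-blocks*. A finite set meets at most $b$ of them. Consequently, the intersections of a long set with the $A$-blocks have unbounded sizes.

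**Lemma 1.** *The following hold in every model of $\mathsf{RCA}_0^*$.*

(a) *Given an unbounded $D$ and a function $f$, there is an unbounded $D\oplus f$-computable $D'\subseteq D$ with $f(x)<y$ for all $x<y$ in $D'$.*

(b) *A block sequence with unbounded sizes has a growing subsequence.*

(c) *Let $A$ be a scale with bound $b$, and let $h:M\to[0,d)$ be constant on $A$-blocks. Then $h=v\circ r_A$ for some finite $v:[0,b)\to[0,d)$.*

(d) *If $A$ is a scale, every function is dominated everywhere by an $A$-computable function.*

*Proof.* (a) Starting from $\min D$, iterate $x\mapsto\min\{y\in D:y>\max(x,f(x))\}$. Membership in the orbit is decided by a bounded search. If the orbit were bounded, it would have a maximum, which is impossible.

(b) Keep the blocks that are larger than all earlier blocks. For each $m$, the first block of size at least $m$ is kept. The set of kept indices is unbounded by $\mathrm B\Sigma^0_1$.

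(c) This is the Chong–Mourad coding argument. Suppose each of the finitely many candidates $v$ fails at some $x$. By $\mathrm B\Sigma^0_1$, all fail below a common $x_0$. But the restriction of $h$ to $[0,x_0]$ yields a candidate that works there.

(d) Given $f$, apply (c) to $h(x)=r_A(\max\{f(y):r_A(y)=r_A(x)\})$. The function $x\mapsto\min\{z:r_A(z)>v(r_A(x))\}$ is total and $A$-computable, and it dominates $f$. ∎

**Lemma 2.** $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1\vdash\mathsf{GGP}\leftrightarrow\mathsf{GGP}^2$.

*Proof.* The implication from right to left is immediate. Assume $\mathsf{GGP}$, and fix a scale $A$ with bound $b$.

Given a long $H$ and a colouring $c$, apply $\mathsf{GGP}$ inside $H$ using its increasing enumeration. Replace each resulting block by its largest intersection with an $A$-block. This divides its size by at most $b$. In each $A$-block, keep only a largest one of the sets so obtained. Their union is a long subset of $H$ on which the colour of a pair from different $A$-blocks depends only on those $A$-blocks.

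Do this successively for the colourings given by $R(x,y)$ and $R(y,x)$, for each binary $R$ in the given list. Then, inside each $A$-block, take a largest subset of the remaining points in which all points have the same atomic type and all increasing pairs have the same atomic type. The sizes remain unbounded by the finite Ramsey theorem. Apply Lemma 1(b). ∎

## 3. Monadic logic in models of $\mathsf{RCA}_0^*$

We adapt the composition method of Feferman–Vaught and Shelah [Sh]. Related formalizations over $\mathsf{RCA}_0$ were studied by Kołodziejczyk, Michalewski, Pradic and Skrzypczak.

Set quantifiers range over $\mathcal X$. When counting quantifier rank, we use the equivalent syntax with set variables only. Its atomic formulas are:

* $X=\emptyset$, $X\subseteq Y$, and "$X$ is a singleton";
* "some element of $X$ is below some element of $Y$";
* for $R\in\tau$, "$X_1,\dots,X_k$ are singletons whose elements satisfy $R$".

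For standard $q$, write $\equiv_q$ for agreement on formulas of rank at most $q$. For a fixed number of set parameters, it has a standard finite number of classes, called *$q$-types*. As usual, two structures are $\equiv_{q+1}$ exactly when every expansion of either by one set is $\equiv_q$ to an expansion of the other.

A *word* is an ordered set with a fixed number of distinguished subsets. On finite words, $\equiv_q$ is an elementary predicate. The usual back-and-forth argument shows that it respects concatenation. Thus the $q$-types of nonempty finite words form a standard finite semigroup.

### Templates

The *pattern* of a tuple in a block sequence records its order type and which entries share a block. A *template* $T$ on $J$ consists of an $s$-ary relation $R_p$ on $J$ for each $R\in\tau$ and each pattern $p$ of the arity of $R$, where $s$ is the number of blocks in $p$.

For a block sequence $H=(H_j)_{j\in J}$, define the ordered $\tau$-structure $T[H]$ on $\bigcup_jH_j$ by
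$$R(\bar x)\iff R_p(j_1,\dots,j_s).$$
Here $p$ is the pattern of $\bar x$, and $j_1<\dots<j_s$ index the blocks it meets.

If $H$ is indiscernible for relations of arity at most $n$ and all its blocks have at least $n$ elements, then the induced structure has the form $T[H]$. The template can be read off from the first $n$ elements of each block.

For $t\ge1$, let $\rho_t(m)=m$ if $m<t$. Otherwise let $\rho_t(m)$ be the number in $[t,2t)$ congruent to $m$ modulo $t$.

**Lemma 3.** *From $\gamma$ one can compute a standard $t\ge1$ and a monadic $\gamma'$ such that, in every model of $\mathsf{RCA}_0^*$ and for all $T$ and $H$,*
$$T[H]\models\gamma\iff(J,<,T,P_1,\dots,P_{2t-1})\models\gamma',$$
*where $P_k=\{j\in J:\rho_t(|H_j|)=k\}$. The sentence $\gamma'$ consults the relations $R_p$ only on increasing tuples.*

*Proof.* We first show, by external induction on $q$, that
$$(H_j,<,\bar X)\equiv_q(H'_j,<,\bar X')\text{ for all }j\in J
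\quad\Longrightarrow\quad (T[H],\bar X)\equiv_q(T[H'],\bar X').\tag{1}$$

For $q=0$, the atomic types of the blocks determine emptiness, inclusion, being a singleton, and the order formula. For a tuple of singletons they also determine its pattern and block indices, and hence the truth value of each $R$.

For the step from $q$ to $q+1$, let $Y\subseteq\bigcup_j H_j$ be a set. In each $H'_j$ choose the least $Y'_j$ with $(H_j,<,\bar X,Y)\equiv_q(H'_j,<,\bar X',Y'_j)$. The union of the $Y'_j$ is a set by $\Delta^0_1$-comprehension, and the induction hypothesis applies. The other direction is symmetric. This proves (1).

Let $q$ be the rank of $\gamma$. Search for a standard $t\geq1$ such that the orders of sizes $t$ and $2t$ are $\equiv_q$. It exists because every element of a finite semigroup has an idempotent power. By induction in $M$, the orders of sizes $m$ and $\rho_t(m)$ are $\equiv_q$ for every $m\geq1$. By (1), we may therefore replace $H_j$ by
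$$H'_j=\{2tj+l:l<\rho_t(|H_j|)\}.$$

Represent a subset $X$ of $\bigcup_jH'_j$ by the sets $X^l=\{j:2tj+l\in X\}$ for $l<2t-1$. These range over all tuples of sets with $X^l\subseteq\bigcup_{k>l}P_k$. Each atomic formula becomes a first-order condition on these sets in $(J,<,T)$. Translating $\gamma$ in this way gives $\gamma'$. ∎

### Pure orders

**Lemma 4.** *Work in a model of $\mathsf{RCA}_0^*$. Let $S$ be a standard finite semigroup, let $D$ be unbounded, and let $c:[D]^2\to S$ satisfy $c(x,z)=c(x,y)c(y,z)$ for $x<y<z$. Then $c$ has an unbounded homogeneous set.*

*Proof.* We follow Shelah's argument. Put $x\sim y$ if $c(x,z)=c(y,z)$ for some $z\in D$ above both. The equality then holds for all larger $z\in D$. So $\sim$ is a $\Sigma^0_1$ equivalence relation with at most $|S|$ classes. Each class is therefore $\Delta^0_1$, and some class $C$ is unbounded.

Let $x_0=\min C$. Take an unbounded subset of $C\setminus\{x_0\}$ on which $c(x_0,\cdot)$ is constant. By Lemma 1(a), thin it so that $c(x,y)=c(x_0,y)$ for all $x<y$ in it. ∎

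**Lemma 5.** *In every model of $\mathsf{RCA}_0^*$ and for every unbounded set $J$, the order $(J,<)$ satisfies the same monadic sentences as the true $(\omega,<)$.*

*Proof.* We prove the following by external induction on $q$, for all models at once.

> Let $u,v$ be nonempty standard finite words. Suppose a word $W$ is divided into a block sequence whose first block is $\equiv_q u$ and whose other blocks are $\equiv_qv$. Then $W\equiv_q uv^\omega$, where $uv^\omega$ is evaluated in $(\omega,\mathcal P(\omega))$.

The lemma is the case of one-point blocks and no distinguished subsets.

For $q=0$, the atomic formulas in both words are determined in the same way by the atomic types of $u$ and $v$. Now assume the claim for $q$, and assume its hypothesis for $q+1$.

*Forth.* Let $X\subseteq W$ be a set. Colour indices $j<j'$ by the $q$-type of $(W,X)$ restricted to the blocks with indices in $[j,j')$. Lemma 4 gives a coarser block sequence in which all blocks after the first have the same $q$-type in $(W,X)$.

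Without $X$, its first two blocks are $\equiv_{q+1}uv^k$ and $\equiv_{q+1}v^l$ for some standard $k\ge0$ and $l\ge1$. This follows by induction in $M$ on the number of merged blocks: the types of the standard words $uv^k$, and those of the words $v^l$, form finite sets closed under appending $v$.

Choose expansions $u'$ of $uv^k$ and $v'$ of $v^l$ that are $\equiv_q$ to these two blocks with $X$. By the induction hypothesis, $(W,X)\equiv_qu'(v')^\omega$, which is an expansion of $uv^\omega$.

*Back.* Let $Y\subseteq uv^\omega$. The same argument in the standard model gives expansions $u'$ of some $uv^k$ and $v'$ of some $v^l$ with $(uv^\omega,Y)\equiv_qu'(v')^\omega$.

Merge the first $k+1$ blocks of $W$, and merge the rest $l$ at a time. The new blocks are $\equiv_{q+1}uv^k$ and $\equiv_{q+1}v^l$, respectively. In each, choose the least subset making it $\equiv_q u'$ or $\equiv_q v'$, respectively. The union $X$ of these subsets is a set, and $(W,X)\equiv_qu'(v')^\omega$ by the induction hypothesis. ∎

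## 4. The transfer theorem

With $t$ and $\gamma'$ from Lemma 3, let $\gamma^\sharp$ be the monadic sentence
$$\exists P_1\dots P_{2t-1}\Big(\text{the }P_k\text{ partition the domain}\ \wedge\ \bigcup_{k\ge t}P_k\text{ is cofinal}\ \wedge\ \gamma'\Big).$$
Empty parts are allowed. Define the pSO sentence

$$\gamma^*:\quad\text{for every template }T\text{ and unbounded }D\text{ there is an unbounded }J\subseteq D\text{ with }(J,<,T)\models\gamma^\sharp.$$

By (F2), parts 1 and 2 of Theorem A follow from the next proposition.

**Proposition 6.** *Let $n\geq 2$, and let $\gamma$ and $\tau$ have arity at most $n$. Over $\mathsf{RCA}_0^*$:*

(a) *$\neg\mathrm I\Sigma^0_1+\mathsf L(\gamma)$ implies $\gamma^*$.*

(b) *$\mathsf{GGP}^n+\gamma^*$ implies $\mathsf L(\gamma)$.*

(c) *There is a first-order $\eta$ of arity at most $n$ such that $\eta^*$ is provable, and $\neg\mathrm I\Sigma^0_1+\mathsf L(\eta)$ implies the instance of $\mathsf{GGP}^n$ for $\tau$.*

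*Proof.* (a) Let $T$ and $D$ be given. Fix a scale $A$. By keeping only the first point of $D$ in each $A$-block that meets $D$, we may assume that $D$ is a scale.

For $j\in D$ let $C_j=[j,j^+)$, where $j^+$ is the next element of $D$. Extend the first interval down to $0$. Then $T[C]$ is a structure on $M$, so it has a long substructure $H$ satisfying $\gamma$.

Put $H_j=H\cap C_j$ and $J=\{j\in D:H_j\ne\emptyset\}$. The structure induced on $H$ is $T[(H_j)_{j\in J}]$. Since $H$ is long and $D$ is a scale, the sizes $|H_j|$ are unbounded. In particular, they are at least $t$ for cofinally many $j$. Lemma 3 gives $(J,<,T)\models\gamma^\sharp$.

(b) Given $\bar R$, take a growing indiscernible sequence $(G_j)_{j\in D}$. Discard an initial part so that all sizes are at least $\max(n,2t)$. The induced structure is $T[G]$ for some template $T$. By $\gamma^*$, there are an unbounded $J\subseteq D$ and sets $P_k$ witnessing $\gamma^\sharp$ on $J$.

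For $j\in P_k$, let $H_j$ be the longest initial segment of $G_j$ with $\rho_t(|H_j|)=k$. If $k\ge t$, then $|H_j|>|G_j|-t$. This happens cofinally often, so $\bigcup_{j\in J}H_j$ is long. It satisfies $\gamma$ by Lemma 3.

(c) Add a binary symbol $E$ to $\tau$. Let $\eta$ say:

> If $E$ is an equivalence relation with convex classes and no last class, then for each $R\in\tau$ we have $R(\bar x)\leftrightarrow R(\bar y)$ whenever $\bar x,\bar y$ have the same order type and $x_iEy_i$ for all $i$.

Apply $\mathsf L(\eta)$ with $E$ the relation of lying in the same $A$-block, for a scale $A$. The resulting long set is divided by $E$ into an indiscernible block sequence with unbounded sizes. Lemma 1(b) gives a growing subsequence.

To prove $\eta^*$, let $T$ and $D$ be given, and let $t$ be the number that Lemma 3 assigns to $\eta$. Put $H_j=[tj,tj+t)$. It suffices to find an unbounded $J\subseteq D$ with $T[(H_j)_{j\in J}]\models\eta$, since then $P_t=J$ witnesses $\eta^\sharp$.

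If the premise of $\eta$ fails for $J=D$, we are done. Otherwise all $E$-classes are bounded, and on each block $E$ is either equality or the full relation. Thin $D$ so that the same alternative holds on every block. By Lemma 1(a), thin it further so that points of different blocks are never $E$-related. Now $E$ is either equality or the relation of lying in the same block. In both cases the conclusion of $\eta$ holds. ∎

## 5. Groupings that carry little information

The next proposition shows that $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$ proves $\mathsf{GGP}^n$. Together with Lemma 2, this completes Theorem A.

Its second conclusion is the key to Theorem C. Relative to $Z$, up to $2^{a^2}$ bits computed from the grouping can be recovered from just its first $a$ bits.

**Proposition 7.** *Let $(M,\mathcal Y)\models\mathsf{WKL}_0^*$ and $Z\in\mathcal Y$. Let $D$ be a $Z$-computable scale, and let $\bar R$ be a standard finite list of $Z$-computable relations. There are a $D$-computable scale $A\subseteq D$ and a set $G\in\mathcal Y$ with the following properties, where $a^+$ denotes the successor of $a$ in $A$.*

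(a) *The sets $G_a=G\cap[a,a^+)$, for $a\in A$, form an indiscernible block sequence for $\bar R$, and $|G_a|=a$.*

(b) *Let $f$ be $Z\oplus G$-computable, with $f(a)$ a binary string of length at most $2^{a^2}$ for all large $a$. Then there is a total $Z$-computable $F$ such that*
$$f(a)=F(a,G\cap[0,a))\quad\text{for all sufficiently large }a\in A.$$

Thinning blocks to obtain groupings is used in [FKK], following Kołodziejczyk and Yokoyama. The largeness notion below is in the spirit of Monin and Patey's largeness classes. Property (b) resembles "rapid reading" in creature forcing.

*Proof.* Let $\tau$ be the signature of $\bar R$, let $n\geq2$ bound its arities, and let $b$ be a bound for $D$.

**Large families.** An *$r$-bit colouring* of a finite set $B$ assigns a string of $r$ bits to each subset of $B$ of size at most $n$. A set $g\subseteq B$ is *homogeneous* if the colour of such a subset of $g$ depends only on its size. A family $P$ of subsets of $B$ is *$r$-large* if every $r$-bit colouring has a homogeneous member of $P$.

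Large families are nonempty, and $r$-large families are $r'$-large for $r'\leq r$. We need two further facts.

* **(L1)** If $P$ is $(r+l)$-large and $d$ is an $l$-bit colouring, then the $d$-homogeneous members of $P$ form an $r$-large family.
* **(L2)** If an $Nr$-large family is split into at most $N$ parts, then some part is $r$-large.

For (L1), concatenate any $r$-bit colouring with $d$. For (L2), suppose that each part has an $r$-bit colouring for which none of its members is homogeneous. Concatenating these colourings contradicts $Nr$-largeness.

**Parameters.** Put
$$l(a)=|\tau|(a+nb+n)^n,\qquad
N(a)=(l(a)+1)\cdot2^{(n+1)l(a)}\cdot2^{(2^{a^2}+1)(a+1)^22^a}.$$
By the finite Ramsey theorem and Lemma 1(a), choose a $D$-computable unbounded $A\subseteq D$ with $\min A\ge n$ and the following property. For each $a\in A$, the family of all $a$-element subsets of $B_a=[a,a^+)$ is $(2N(a))^b$-large. Let $P_a$ initially be this family.

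**Construction.** There is one stage for each $s\in A$. At stage $s$ we treat the elements $a\in A\cap[0,s)$ in *decreasing* order. Treating $a$ shrinks $P_a$ to a family $P_a^s$ and selects a representative $g_a^s\in P_a^s$. We maintain the invariant that after $k$ treatments $P_a$ is $(2N(a))^{b-k}$-large. Up to any given stage there are fewer than $b$ treatments of $a$.

Suppose we are treating $a$ at stage $s$, after $k$ earlier treatments of $a$. Write $N=N(a)$ and $r=(2N)^{b-k-1}$, so that $P_a$ is $2Nr$-large. Let $U$ be the union of the representatives $g^s_{a'}$ already chosen, for $a<a'<s$. Let $Q$ consist of $[0,a)$ and the first $n$ elements of each of these representatives. Then $|Q|\le a+nb$.

*Step 1.* Colour each subset of $B_a$ of size at most $n$ by the atomic $\tau$-type over $Q$ of its increasing enumeration. This takes at most $l(a)\le Nr$ bits. Keep only the homogeneous members of $P_a$. By (L1), they form an $Nr$-large family.

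*Step 2.* Assign to each remaining $g$ the following data:

* its homogeneous colour for each size at most $n$;
* the table which, for $e,x\le a$ and $\sigma\subseteq[0,a)$, records
$$\Phi_e^{Z\oplus(\sigma\cup g\cup U)}(x)[s]$$
if this is a binary string of length at most $2^{a^2}$, and records $\bot$ otherwise.

There are at most $N(a)$ possible values of these data. This bound depends on neither $s$ nor $a^+$. By (L2), the members with some one value form an $r$-large family. Let this family be $P_a^s$, and let $g_a^s$ be its least member. The invariant is preserved.

The run through stage $s$ is an elementarily bounded recursion in $s$, $b$ and the restrictions of $Z,A,\bar R$ to $[0,s]$. So it exists in the model and is $Z$-computable, and the invariant follows by $\Delta^0_1$-induction.

**The set $G$.** Identify binary strings with finite sets. Consider the tree of strings $\sigma$ that have no element below $\min A$ and satisfy
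$$\sigma\cap B_a\in P_a^s\quad\text{whenever }a,s\in A\text{ and }a<s\le|\sigma|.$$
The families $P_a^s$ decrease with $s$. Hence for each $s\in A$ the set $\bigcup_{a<s}g_a^s$ gives a node of length $s$. By $\mathsf{WKL}$ the tree has a path $G\in\mathcal Y$. Then $G_a\in P_a^s$ for all $a<s$ in $A$, and in particular $|G_a|=a$.

**Proof of (a).** Let $R\in\tau$, let $\bar x$ be a tuple from $G$, and take $s\in A$ above its entries. Go through the blocks met by $\bar x$ from the highest to the lowest. In block $B_a$, replace the distinct entries, preserving their order, by the first elements of $g_a^s$.

At the moment of this replacement, all entries outside $B_a$ belong to the set $Q$ used for $a$ at stage $s$. The sets $G_a$ and $g_a^s$ are homogeneous with the same colours. So the truth value of $R$ does not change. The final tuple depends only on $s$, the order type of $\bar x$, and the blocks of its entries. This proves indiscernibility.

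**Proof of (b).** Write $f=\Phi_e^{Z\oplus G}$. Its convergence time is a function in $\mathcal Y$. By Lemma 1(d), there is a $Z$-computable function $s(a)\in A$ with $s(a)>a$ and
$$\Phi_e^{Z\oplus G}(a)[s(a)]=f(a).$$
For $a\in A$ and $\sigma\subseteq[0,a)$, put $s=s(a)$ and define
$$F(a,\sigma)=\Phi_e^{Z\oplus(\sigma\,\cup\,\bigcup_{a\le a'<s}g^s_{a'})}(a)[s].$$
Give $F$ a default value where this is undefined.

Let $a\in A$ be large enough that $a\geq e$ and $|f(a)|\leq 2^{a^2}$. Start with the oracle $Z\oplus(G\cap[0,s))$. Replace $G_{a'}$ by $g^s_{a'}$ for $a'\in A\cap[a,s)$, in decreasing order.

At the step for $a'$, the two sets have the same table in Step 2. The entry of that table at $(e,a,G\cap[0,a'))$ is the current output $f(a)$, so the replacement preserves the output. By bounded induction along the replacements, $F(a,G\cap[0,a))=f(a)$. ∎

## 6. The dichotomy

A template is *constant* if each $R_p$ holds of all increasing tuples or of none. For a given signature there are finitely many constant templates $\kappa$. Call $\gamma$ *admissible* if the following holds in the standard model:

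> For every constant template $\kappa$, there is a block sequence $H$ with unbounded block sizes such that $\kappa[H]\models\gamma$.

**Proof of Theorem B.** Let $\gamma^\sharp_\kappa$ result from $\gamma^\sharp$ by replacing each $R_p$ with its truth value under $\kappa$. This is a monadic sentence about pure orders. We claim that
$$\gamma\text{ is admissible}\iff(\omega,<)\models\bigwedge_\kappa\gamma^\sharp_\kappa.$$
The forward direction is Lemma 3. For the converse, take witnesses $P_k$. Give the block with index $j\in P_k$ size $k$ if $k<t$, and size $k+tj$ otherwise. Then apply Lemma 3 again. By (F5), admissibility is decidable.

*Suppose $\gamma$ is not admissible.* By Lemma 5, there is a $\kappa$ such that $\gamma^\sharp_\kappa$ fails on every unbounded set in every model of $\mathsf{RCA}_0^*$. Hence $\mathsf{RCA}_0^*\vdash\neg\gamma^*$. By Proposition 6(a), $\mathsf L(\gamma)$ implies $\mathrm I\Sigma^0_1$.

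*Suppose $\gamma$ is admissible.* Work in a model of $\mathsf{RCA}_0^*+\mathsf{RT}^n_2$. Given $T$ and $D$, a standard number of applications of Ramsey's theorem gives an unbounded $J\subseteq D$ on which $T$ is constant. By Lemma 5, $(J,<,T)\models\gamma^\sharp$. So $\gamma^*$ holds, and Proposition 6(b) yields
$$\mathsf{RCA}_0^*+\mathsf{RT}^n_2+\mathsf{GGP}^n\vdash\mathsf L(\gamma).\tag{2}$$

It remains to derive $\mathsf{GGP}^n$ in $\mathsf{WKL}_0^*+\mathsf{RT}^n_2$. If $\mathrm I\Sigma^0_1$ fails, use Proposition 7. If it holds, Ramsey's theorem gives a long set on which the given relations depend only on order type. Divide that set into blocks of sizes $1,2,3,\dots$.

Conservativity, and the fact that the two cases exclude each other, follow from (F3). ∎

**Examples.** A constant template for a colouring of pairs uses one colour inside blocks and one between blocks. Such a colouring is stable and transitive, so $\ell\text{-}\mathsf{CRT}^2_2$ and $\ell\text{-}\mathsf{EM}$ fall under case 1. When the two colours differ it is not homogeneous, so $\ell\text{-}\mathsf{RT}^2_2$ falls under case 2. The criterion also gives new conservation results.

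**Corollary 8.** *For all standard $r,k\geq 1$, the following are $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0^*$.*

* *The long free set theorem: every $f:[\mathbb N]^r\to\mathbb N$ has a long $H$ such that $f(\bar x)\notin H\setminus\bar x$ for all $\bar x\in[H]^r$.*
* *The long rainbow Ramsey theorem: every $f:[\mathbb N]^r\to\mathbb N$ taking each value at most $k$ times is injective on $[H]^r$ for some long $H$.*

*Proof.* Below, $\bar x$ and $\bar y$ range over increasing $r$-tuples. We check admissibility using blocks of sizes $1,2,3,\dots$, in which every finite pattern occurs.

For free sets, let $\gamma$ say: if each $\bar x$ has at most one $y$ with $R(\bar x,y)$, then $R(\bar x,y)$ implies $y\in\bar x$. Suppose the conclusion fails at $(\bar x,y)$ under a constant template. Realize the pattern in which $y$ is replaced by two adjacent points of one block. Both are related to the copy of $\bar x$, so the premise fails. Thus $\gamma$ is admissible. Apply $\mathsf L(\gamma)$ to the graph of $f$.

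For rainbows, let $\gamma$ say: if each $\bar x$ has at most $k$ tuples $\bar y$ with $R(\bar x,\bar y)$, then $R(\bar x,\bar y)$ implies $\bar x=\bar y$. Argue in the same way, replacing a point of $\bar y\setminus\bar x$ by $k+1$ adjacent points. Apply $\mathsf L(\gamma)$ to the relation $f(\bar x)=f(\bar y)$. ∎

## 7. The strength of grouping

### Proof of Theorem C(1)

We build one $Z_0$-computable colouring that defeats both principles. It combines a standard immunity diagonalization with the use of all binary strings of a length above the cut. As I recall it, the latter idea also underlies Sun's theorem on $\mathsf{COH}$.

Fix a $Z_0$-computable scale $A$ with bound $b$. Put $K=2^{b+1}$ and $k_e=K^{e+1}$. If $\Phi_e^{Z_0}(e)$ converges to the code of a set of size $k_e$, call that set $F_e$. Label its elements cyclically by the strings $v\in\{0,1\}^b$. Each label occurs $2K^e$ times, and
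$$2K^e>\sum_{e'<e}k_{e'}.\tag{3}$$

For $x<y$, find the least $e\le y$ such that $F_e$ is defined by stage $y$ and contains $x$. Put $c(x,y)=v(r_A(y))$, where $v$ is the label of $x$ in $F_e$. If there is no such $e$, put $c(x,y)=0$.

**Claim.** *If $F_e$ is defined, then for every $v\in\{0,1\}^b$ there is $x\in F_e$ with $c(x,y)=v(r_A(y))$ for all sufficiently large $y$.*

It suffices to find $x\in F_e$ with label $v$ that lies in no defined $F_{e'}$ with $e'<e$. Suppose there is none. By $\mathrm B\Sigma^0_1$, all elements with label $v$ are covered by such sets $F_{e'}$ at a single stage. This contradicts (3) and proves the claim.

*Failure of $\mathsf{GGP}$.* Take any $Z_0$-computable growing block sequence. Map $i$ to the first $k_i$ elements of the first block of size at least $k_i$. This function is total and $Z_0$-computable, so it has an index $e$. Then $F_e$ is defined and lies inside one block. Apply the claim to the two constant strings. We get $x,x'$ in that block with $c(x,y)\ne c(x',y)$ for all large $y$. So the sequence does not witness $\mathsf{GGP}$ for $c$.

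*Failure of $\ell\text{-}\mathsf{CRT}^2_2$.* Take any $Z_0$-computable long set $S$. Let $e$ be an index of the total function mapping $i$ to the first $k_i$ elements of $S$. Then $F_e\subseteq S$.

Let $h(y)$ be the parity of the number of $A$-blocks that meet $S$ and precede the block of $y$. The function $h$ takes both values cofinally often on $S$. By Lemma 1(c), $h=v\circ r_A$ for some $v\in\{0,1\}^b$. The claim gives $x\in S$ with $c(x,y)=h(y)$ for all large $y$. So $c$ is not stable on $S$. ∎

### Proof of Theorem C(2)

By (F4), extend $\Delta(Z_0)$ to a family $\mathcal Y$ with $(M,\mathcal Y)\models\mathsf{WKL}_0^*$. Call $Z\in\mathcal Y$ *tame* if it computes $Z_0$ and there are a $Z_0$-computable scale $D$ and a standard $m$ with the following property:

> For every standard $k$ and every $Z$-computable $f$ such that each $f(a)$ is a binary string of length $2^{ka}$, there is a $Z_0$-computable sequence of finite sets $V(a)$ with $f(a)\in V(a)$ and $|V(a)|\le2^{ma}$ for all sufficiently large $a\in D$.

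The set $Z_0$ is tame, with $m=0$.

**Adding a grouping preserves tameness.** Let $Z$ be tame with witnesses $D,m$, and let $\bar R$ be $Z$-computable. Take $A\subseteq D$ and $G$ from Proposition 7. We show that $Z\oplus G$ is tame with witnesses $A,m+1$.

Let $f$ be $Z\oplus G$-computable with $|f(a)|=2^{ka}$. Proposition 7(b) gives a $Z$-computable $F$ with $f(a)=F(a,G\cap[0,a))$ for large $a\in A$. We may assume that every value $F(a,\sigma)$ has length $2^{ka}$.

The table $(F(a,\sigma))_{\sigma\subseteq[0,a)}$ is a $Z$-computable string of length $2^{(k+1)a}$. By tameness of $Z$, for large $a\in D$ it belongs to a $Z_0$-computable list of at most $2^{ma}$ tables. Let $V(a)$ consist of all entries of these tables. Then $|V(a)|\le2^{(m+1)a}$ and $f(a)\in V(a)$ for large $a\in A$, as required.

**The model.** Since $M$ is countable, we can iterate this step externally $\omega$ times, with the usual bookkeeping. We obtain tame sets $Z_0,Z_1,\dots$, each computing the previous one, such that every standard finite list of relations in
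$$\mathcal X=\bigcup_{i\in\omega}\Delta(Z_i)$$
has a growing indiscernible block sequence in $\mathcal X$. By (F1), $(M,\mathcal X)\models\mathsf{RCA}_0^*$. By construction it satisfies every $\mathsf{GGP}^n$.

**Failure of $\mathsf{WWKL}$.** Exclude a binary string $\sigma$ if there are $a\ge6$ and $e<a$ such that:

* $2^a\le|\sigma|$, and
* $\Phi_e^{Z_0}(a)[|\sigma|]$ codes a set of at most $2^{a^2}$ strings that contains $\sigma{\restriction}2^a$.

The remaining strings form a $Z_0$-computable tree. At each length, the proportion of excluded strings is bounded by a partial sum of
$$\sum_{a\ge6}a\,2^{a^2-2^a}\le\sum_{a\ge6}2^{-a}<\tfrac12 .$$
So the tree has measure at least $1/2$.

Let $X\in\mathcal X$. It is computable from a tame set, say with witnesses $D,m$. Apply tameness to $f(a)=X{\restriction}2^a$, and let $e$ be a $Z_0$-index of the resulting $V$. For a sufficiently large $a\in D$ above $e$, $m$ and $6$, we have
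$$X{\restriction}2^a\in V(a)\quad\text{and}\quad|V(a)|\le2^{a^2}.$$
Hence a sufficiently long initial segment of $X$ is excluded. The tree has no path in $\mathcal X$. ∎

### Proof of Corollary D

By (F3) and compactness, there is a countable model of $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$ satisfying every $\mathsf{RT}^n_2$. Let $M$ be its first-order part, and let $Z_0$ be a scale in it.

The sizes of the finite subsets of $Z_0$ form a proper $\Sigma_1(Z_0)$-cut. By (F2), every model of $\mathsf{RCA}_0^*$ on $M$ that contains $Z_0$ satisfies $\neg\mathrm I\Sigma^0_1$ and every $\mathsf{RT}^n_2$. This applies to both models in Theorem C.

The first model satisfies neither $\mathsf{GGP}$ nor $\ell\text{-}\mathsf{CRT}^2_2$. Since $\mathsf{RT}^2_2$ implies $\mathsf{CRT}^2_2$, this answers both parts of Q2 and the first part of Q1.

The second model satisfies $\mathsf{GGP}+\neg\mathsf{WWKL}$, which answers the second part of Q1. By (2), it also satisfies $\mathsf L(\gamma)$ for every admissible $\gamma$. So if $\mathsf L(\gamma)$ implies $\mathsf{WWKL}$, then $\gamma$ is not admissible, and $\mathsf L(\gamma)$ implies $\mathrm I\Sigma^0_1$. ∎

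## 8. The monadic restriction cannot be dropped

The transfer theorem for normal principles allows arbitrary second-order sentences. For long principles this is impossible.

Let $\theta$ be the $\Pi_2$ sentence stating that superexponentiation is total. Let $\gamma$ be the second-order sentence saying that there are operations $+$ and $\times$ that obey the usual recursion equations with respect to the order and satisfy $\theta$. A long set is order-isomorphic to $M$ by a map in the model, and $\Delta^0_1$-induction shows that such operations correspond to the actual ones. Hence
$$\mathsf{RCA}_0^*\vdash\mathsf L(\gamma)\leftrightarrow\theta.$$

Take a nonstandard element $a$ of a countable model of $\mathsf{PA}$. Let $M_1$ and $M_2$ be the cuts generated from $a$ by the standard iterates of exponentiation and of superexponentiation, respectively. With their coded sets, both are models of $\mathsf{WKL}_0^*$, as is every proper cut closed under exponentiation [SS, Theorem 4.8]. In both, $\omega$ is a $\Sigma_1$-cut, and they code the same subsets of $\omega$.

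However, $\theta$ fails in $M_1$ and holds in $M_2$. So the truth of $\mathsf L(\gamma)$ is not determined by the cut, even under $\mathsf{WKL}$. Moreover, $\mathsf L(\gamma)$ is not $\Pi_2$-conservative over $\mathsf{RCA}_0^*$ and does not imply $\mathrm I\Sigma^0_1$. Thus both Theorem A and Theorem B fail for this $\gamma$.
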